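# Existence of optimal portfolios under compression and other non-convex constraints

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study optimal investment in an incomplete Itô market with random coefficients, without convexity of the constraint or concavity of the utility. The leading example is portfolio compression, where at most $m$ of the $n$ stocks may be held at a time. For every closed constraint with bounded leverage, we prove that the attainable joint distributions of market scenario, current wealth and current portfolio form a convex compact set, whose extreme points come from feedback strategies. Hence every upper semicontinuous utility of moderate growth has an optimal feedback strategy in the weak formulation. No relaxed controls are needed. For cones without a leverage bound, the same holds up to a side bet which does not change the value. For $m=n$ we obtain an optimal strategy in the original filtration.

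## 1 Introduction

This paper concerns an investor who trades a bond and $n$ stocks and maximizes the expected utility $\mathbf EU(X(T))$ of terminal wealth, as in Merton (1969). Dokuchaev and Haussmann (2001) allowed $U$ to be discontinuous and limited the portfolio to $m$ stocks at a time. They solved this compression problem for logarithmic utility. They also solved it for coefficients independent of the driving Wiener process, when either $U$ has a special form or the $L_2$ norm of the market price of risk is non-random.

For general coefficients, the available theory does not even give existence of an optimum. Duality requires a concave utility and a convex constraint (Cvitanić and Karatzas (1992), Kramkov and Schachermayer (1999)). Hu, Imkeller and Müller (2005) allow any closed constraint, but only for exponential, power and logarithmic utility, where wealth separates from the other variables; see the discussion in Horst et al. (2014). Non-concave utilities are treated by Reichlin (2013) for one given pricing measure, and by Bichuch and Sturm (2014) in incomplete markets under a continuity assumption on the law of the dual optimizer.

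Compactness methods give an optimal *relaxed* control, that is, infinitely fast switching between portfolios. This yields an ordinary control under a convexity condition of Filippov type (El Karoui, Nguyen and Jeanblanc-Picqué (1987), Haussmann and Lepeltier (1990)). Here the condition fails, because the covariation of wealth with the noise and its variance form a pair $(p,|p|^2)$ on a paraboloid. Convexity can be avoided for non-degenerate systems (Davis (1973), Krylov (1980)), but the system formed by the noise and the wealth is always degenerate.

We show that no convexity is needed. The main result, Theorem 4.1, is an analogue for stochastic integrals of the convexity theorem of Lyapunov (1940). It says that, under bounded leverage, any limit of the distributions produced by admissible strategies is produced by an admissible strategy. Existence of optimal strategies follows for arbitrary bounded coefficients, closed constraints, and random, non-concave, discontinuous utilities. The strategies are weak in the usual sense of stochastic control, and an example shows that this cannot be avoided.

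The proof splits a relaxed strategy into two different ones by solving a nonlinear stochastic Fokker–Planck equation. Since wealth is a scalar martingale, the Cauchy–Schwarz inequality makes this equation monotone. Some ingredients have precedents. Borkar (1991) studied extreme points of sets of marginal laws in control. Blanchard, Röckner and Russo (2010) used $H^{-1}$ estimates for Fokker–Planck equations with measurable coefficients. Jourdain and Zhou (2020) divided a prescribed density among volatility regimes.

Section two describes the market and the strategies, and Section three formulates the problem. Section four contains the convexity theorem. Section five treats $m=n$, and Section six treats compression and general constraints. All proofs are collected in the Appendix.

## 2 The Model and Definitions

Let $(\Omega,\mathcal F,\{\mathcal F_t\}_{t\le T},\mathbf P)$ satisfy the usual conditions, with $\mathcal F=\mathcal F_{T-}$ countably generated up to null sets. Let $w$ be an $n$-dimensional Wiener process for this filtration. The filtration may be larger than that of $w$, so the market may be incomplete. The bond earns the rate $r(t)$, and the stock prices satisfy

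$$dS_i(t)=S_i(t)\Big(a_i(t)dt+\sum_{j=1}^n\sigma_{ij}(t)dw_j(t)\Big).$$

The processes $r,a,\sigma$ are bounded and predictable, and $\sigma\sigma^\top$ is uniformly positive definite. Set

$$\theta\triangleq\sigma^{-1}(a-r\mathbf 1),\qquad w_*(t)\triangleq w(t)+\int_0^t\theta\,ds,\qquad \mathcal Z_*(t)\triangleq\exp\Big(-\int_0^t\theta^\top dw-\frac12\int_0^t|\theta|^2ds\Big),$$

and let $d\mathbf P_*=\mathcal Z_*(T)d\mathbf P$. All sums of money are discounted by the bond. If $\pi_i(t)$ is the amount held in stock $i$, the wealth is

$$X(t)=X_0+\int_0^t\pi^\top\sigma\,dw_*,\qquad X_0>0.\tag{2.1}$$

**Definition 2.1** *An extension is a filtered probability space $(\Omega\times\Omega',\{\mathcal G_t\})$ with marginal $\mathbf P$ on $\Omega$, such that $\mathcal F_t\subset\mathcal G_t$ and $\mathbf E\{\xi|\mathcal F\}$ is $\mathcal F_t$-measurable for every bounded $\mathcal G_t$-measurable $\xi$.*

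Thus the investor may use private randomness but learns nothing about the future of the market. The definition is the same under $\mathbf P$ and $\mathbf P_*$, and it implies that $\mathcal F_t$-martingales are $\mathcal G_t$-martingales.

A *constraint* is a family of closed sets $\mathcal K(t,\omega)\subset[0,\infty)\times\mathbf R^n$ whose distance from each fixed point is predictable.

**Definition 2.2** *An admissible strategy is a progressive process $\pi$ on an extension, with $\int_0^T|\pi|^2dt<\infty$ a.s. and $(X(t),\pi(t))\in\mathcal K(t,\omega)$ a.e. It is classical if it is $\mathcal F_t$-adapted. It is a feedback strategy if $\pi(t)=\varphi(t,\omega,X(t))$ a.e., where $\varphi$ is jointly measurable and $\mathcal F_t$-predictable in $(t,\omega)$.*

**Definition 2.3** *The flow of a strategy is the pair of measures given by*

$$\Lambda(f)\triangleq\mathbf E_*\int_0^Tf(t,\omega,X(t),\pi(t))\,dt,\qquad\Lambda_T(g)\triangleq\mathbf E_*g(\omega,X(T)).$$

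*Here $f$ and $g$ are test functions: they are bounded, continuous in $(x,\pi)$, and respectively $\mathcal F_t$-predictable and $\mathcal F$-measurable in the other variables. Flows converge if all these integrals converge.*

We denote the pair by $\Lambda$ as well.

## 3 Problem statement

The problem is

$$\text{Maximize}\quad\mathbf EU(\omega,X(T))\quad\text{over admissible strategies.}\tag{3.1}$$

**Condition 3.1** *The function $U:\Omega\times[0,\infty)\to[-\infty,\infty)$ is measurable and upper semicontinuous in $x$, and $U(\omega,x)\le C(1+x^\gamma)$ for some $C$ and $\gamma\in(0,1)$.*

We consider two kinds of constraints.

**Condition 3.2** *There is a constant $C$ with $|\pi|\le Cx$ on every $\mathcal K(t,\omega)$, and at least one admissible strategy exists.*

**Condition 3.3** *$\mathcal K=[0,\infty)\times K$ for a closed cone $K\ne\{0\}$. The utility is non-decreasing in $x$, and $\mathbf EU^-(\omega,x)<\infty$ for $x>0$.*

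*Remark 3.1.* Let $K_m$ be the cone of vectors with at most $m$ non-zero coordinates. Compression is the case $K=K_m$ of Condition 3.3. With any limit on leverage, for example a ban on borrowing and short sales, it falls under Condition 3.2. That condition also covers minimum position sizes and whole numbers of shares. The dependence of $U$ on $\omega$ allows liabilities and benchmarks.

## 4 Attainable distributions

**Theorem 4.1** *Assume Condition 3.2. The set of flows of admissible strategies is convex and compact. Each of its extreme points is the flow of a feedback strategy.*

Convexity follows by tossing a coin at time zero. The substance of the theorem is that the set is closed and that its extreme points involve no mixing of portfolios.

**Corollary 4.1** *Assume Condition 3.2. Every upper semicontinuous functional of the flow attains its maximum on every non-empty closed set of flows of admissible strategies.*

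All moments of wealth are uniformly bounded under Condition 3.2. Hence the corollary covers mean-variance criteria, upper quantiles, bounded continuous running rewards, and side conditions such as $\mathbf P(X(T)\ge c)\ge\alpha$.

*Remark 4.1.* Both the form of the drift in (2.1) and the fact that wealth is scalar are essential. Let $B$ be a Wiener process on $\Omega$, and let the control $s$ take the values $\pm1$. Consider either $dX=s\,dt+dB$, or the martingale pair

$$dX_1=s\,dB,\qquad dX_2=(X_1+sB)\,dB,$$

started at zero. Then $\int_0^ts$ equals $X-B$ in the first case and $X_1B-X_2$ in the second. Rapid alternation of $s$ gives a limit flow in which this quantity vanishes at all times. No control has that flow.

## 5 Optimal strategy for $m=n$

When all stocks may be held and risk is rewarded near the horizon, no extension is needed.

**Theorem 5.1** *Assume Conditions 3.1 and 3.3 with $K=\mathbf R^n$ and non-random $U$. Assume that $|\theta(t)|\ge c>0$ on some interval $[T_0,T]$ with $T_0<T$. Then the supremum of $\mathbf EU(X(T))$ over classical strategies is attained, and it equals the supremum for the concave envelope of $U$. If $U(X_0)<\sup U$, the optimal terminal wealth is unique among classical strategies.*

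By Theorem 6.2 below, this strategy also solves (3.1). Nothing is assumed about the dependence of the coefficients on $w$, or about the dual optimizer. In particular, the probability of reaching a fixed goal can be maximized in every such market.

## 6 Optimal strategies for $m<n$ and for general constraints

**Theorem 6.1** *Assume Conditions 3.1 and 3.2. Then problem (3.1) has an optimal feedback strategy.*

For compression, this means that the stocks held at time $t$, and the amounts, are functions of the market history and the current wealth. The next result compares the value with that of the classical problem.

**Proposition 6.1** *Assume Condition 3.1. Let $\mathcal K=\{(x,xv):x\ge0,\ v\in K\}$ with $K$ non-empty and compact, and let $U\ge-C(x^l+x^{-l})$ for some $l$. If $U$ is continuous in $x>0$, the maximum in (3.1) equals the supremum over classical strategies. If $U$ is non-decreasing, the same holds for all but countably many $X_0$.*

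The optimal wealth is in general only a weak solution of its feedback equation. This phenomenon is familiar in control theory, see e.g. Cox and Robinson (2023), and the usual device of Tanaka's equation exhibits it here.

*Example 6.1.* Let $n=2$, $a=0$, $r=0$, $\sigma=\mathbf I_2$, and let $w$ generate the filtration. Require all wealth to be held in one stock, and let $s=\pm1$ indicate which. Put $B=(w_1-w_2)/\sqrt2$ and $B'=(w_1+w_2)/\sqrt2$. Then

$$\log(X(t)/X_0)=(B'(t)+Y(t))/\sqrt2-t/2,\qquad Y=\int s\,dB.$$

Let $R(t)=B(t)-\min_{u\le t}B(u)$. The reward $-\min(1,\,||Y(T)|-R(T)|)$ is a bounded function of $\omega$ and $X(T)$, continuous in $X(T)$. It vanishes for the weak solution of $dY=\operatorname{sign}(Y)dB$. Conversely, suppose it vanishes. Then $Y^2=R^2$ at all times, since $Y^2-t$ and $R^2-t$ are martingales. Comparing martingale parts gives $s=\operatorname{sign}Y$. Tanaka's equation has no strong solution, so conditioning on $B'$ shows that no classical strategy is optimal.

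Without a leverage bound, very large positions held very briefly act as lotteries. We allow their limits.

**Definition 6.1** *A side bet is an adapted càdlàg process $N$ on an extension such that $\mathbf E_*\{N(0)|\mathcal F\}\le0$ and, for some $\mathcal G_t$-stopping times $\tau_j$ with $\mathbf P(\tau_j=T)\to1$, each $N(\cdot\wedge\tau_j)$ is a $\mathbf P_*$-supermartingale for $\{\mathcal G_t\vee\mathcal F\}$. A strategy with a side bet is defined by adding $N(t)$ to the right side of (2.1).*

Such a bet is not favourable even given the whole market scenario.

**Theorem 6.2** *Assume Conditions 3.1 and 3.3. The supremum of $\mathbf EU(\omega,X(T))$ over strategies with side bets equals the supremum over classical strategies. It is attained by a feedback strategy with a side bet.*

For $K=K_m$, this strategy holds at most $m$ stocks at every time. We do not know for which markets and utilities the side bet can be removed when $m<n$.

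## 7 Appendix: Proofs

Write $W=w_*$. We use the variable $p=\sigma^\top\pi$ in place of $\pi$, and let $\Gamma(t,\omega)$ be the corresponding image of $\mathcal K(t,\omega)$. The symbol $\iint$ means $\mathbf E_*\int_0^T\int_{\mathbf R}\cdot\,dx\,dt$. For a probability $\kappa$ on $\mathbf R^n$ with mean $\bar\kappa$, put $\operatorname{var}\kappa=\int|p-\bar\kappa|^2\kappa(dp)$. We use three standard facts.

**(a)** Consider measures on the product of a countably generated finite measure space and a Polish space, with the first marginal fixed. Convergence against bounded measurable functions that are continuous in the second variable is called *stable*. This topology is Polish. A set with tight second marginals is relatively compact. The integral of a measurable function that is bounded above and upper semicontinuous in the second variable is upper semicontinuous. See Jacod and Mémin (1981) and Castaing, Raynaud de Fitte and Valadier (2004).

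**(b)** A stable limit of adapted paths on extensions lives on an extension. Indeed, the identities $\mathbf E_*\{G\cdot(\xi-\mathbf E_*\{\xi|\mathcal F_t\})\}=0$ pass to the limit, for bounded $\mathcal F$-measurable $\xi$ and bounded continuous functions $G$ of the paths up to $t$. If the paths include integrands $H^k$ converging in $L_2[0,T]$, then $\int H^k\cdot dW$ converges jointly with them, in $C[0,T]$, to $\int H\cdot dW$. To see this, replace $H^k$ by its average over the preceding cell of a fine grid. By tightness, the error is small in probability, uniformly in $k$.

**(c)** Let $\mathbb L$ be the space of predictable square integrable fields on $[0,T]\times\Omega\times\mathbf R$. Suppose $\Psi,\Psi_x,A\in\mathbb L$ and $J\in\mathbb L^n$ satisfy, in the sense of distributions,

$$d\Psi=\tfrac12\partial_xA\,dt-J\cdot dW,\qquad\Psi(0)=0.\tag{7.1}$$

Then $\Psi$ has a continuous $L_2(\mathbf R)$-valued version, and

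$$\mathbf E_*\|\Psi(T)\|_{L_2}^2=\iint\big(|J|^2-A\Psi_x\big).\tag{7.2}$$

Next, let $A(\nu),J(\nu)$ be predictable functions of $(t,\omega,x,\nu)$, uniformly Lipschitz in $\nu\in\mathbf R$, with square integrable values at $\nu=0$. If

$$(A(\nu)-A(\nu'))(\nu-\nu')-|J(\nu)-J(\nu')|^2\ge\varepsilon^2(\nu-\nu')^2\tag{7.3}$$

for some $\varepsilon>0$, then (7.1) with $A(\Psi_x),J(\Psi_x)$ has a solution with $\Psi,\Psi_x\in\mathbb L$. These are the Itô formula and the existence theorem of Krylov and Rozovskii (1981) for the triple $H^1\subset L_2\subset H^{-1}$.

We now introduce unconstrained relaxed controls as a tool.

**Definition 7.1** *A system is a pair $(X,q)$ on an extension, where $q_t(dp)$ is a progressive probability kernel carried by a fixed ball, and*

$$X=X(0)+\int\bar q\cdot dW+M.$$

*Here $M$ is a continuous $\mathbf P_*$-martingale starting at zero and orthogonal to all bounded $\mathcal F_t$-martingales, and $d\langle M\rangle=(\operatorname{var}q_t+e_t)dt$ for a bounded process $e\ge0$.*

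Thus $d\langle X\rangle=(\int|p|^2q_t(dp)+e_t)dt$. The flow of a system is defined by integrating $p$ against $q_t$.

**Lemma 7.1** *Let $(X,q)$ be a system with $X(0)$ integrable and independent of $\mathcal F$. Let $\xi$ be an independent standard normal variable, and let $\eta>0$. The flow of $(X+\eta\xi,q)$ has the conditional form $\mu(t,\omega,x)\kappa(t,\omega,x,dp)dx$, with $\mu$ positive and bounded.*

*Let $\mu_0$ be the initial density. Let $e(t,\omega,x)$ be the mean of $e_t$ given $\mathcal F$ and $X(t)+\eta\xi=x$. Let $\Psi(t)$ be the distribution function of $\mu(t)$ minus that of $\mu_0$. Then (7.1) holds with*

$$A=\mu\int(|p|^2+e)\kappa(dp),\qquad J=\mu\bar\kappa,\qquad\mu=\mu_0+\Psi_x,\tag{7.4}$$

*and*

$$\iint\mu^2(\operatorname{var}\kappa+e)\le\mathbf E_*|X(T)-X(0)|.\tag{7.5}$$

*Proof.* Apply Itô's formula to $\Phi((x-X(t))/\eta)$, where $\Phi$ is the normal distribution function, and condition on $\mathcal F$. The integral against $M$ vanishes by orthogonality. In the other integrals, the integrand is replaced by its conditional expectation given $\mathcal F_t$. This gives (7.1) and (7.4). We have $\Psi\in\mathbb L$ because $|\Psi|\le1$ and $\mathbf E_*\|\Psi(t)\|_{L_1}\le\mathbf E_*|X(t)-X(0)|$.

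The left side of (7.5) is $\iint(A\mu-|J|^2)$. By (7.2), it is at most $\iint A\mu_0$. The function $\psi=|\cdot|*\mu_0$ is 1-Lipschitz and $\psi''=2\mu_0$. Hence

$$\iint A\mu_0=\mathbf E_*\{\psi(X(T)+\eta\xi)-\psi(X(0)+\eta\xi)\}\le\mathbf E_*|X(T)-X(0)|.\qquad\square$$

**Lemma 7.2** *Let $\kappa(t,\omega,x,dp)$ be a predictable probability kernel carried by a fixed ball. Let $e\ge\varepsilon^2>0$ be a bounded predictable field, and let $\mu_0$ be the density of $X_0+\varepsilon\xi$. Then (7.1), (7.4) has exactly one solution with $\Psi,\Psi_x\in\mathbb L$, and $\mu\ge0$. The pair formed by $\mu\kappa$ and the terminal law $\mu_0+\partial_x\Psi(T)$ is a limit of flows of systems that start from $X_0+\varepsilon\xi$ and have uniformly bounded coefficients.*

*Proof.* If $\nu$ is the difference of the densities of two solutions, (7.2) gives $\iint(\operatorname{var}\kappa+e)\nu^2\le0$. This proves uniqueness.

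Mollify $\kappa$ and $e$ in $x$ to obtain $\kappa^l$ and $e^l$. With an independent Wiener process $B$, solve the equation with Lipschitz coefficients

$$dX^l=\bar\kappa^l(t,X^l)\cdot dW+(\operatorname{var}\kappa^l+e^l)^{1/2}(t,X^l)\,dB,\qquad X^l(0)=X_0+\varepsilon\xi.$$

This is a system with $q_t=\kappa^l(t,X^l(t))$. Apply Lemma 7.1 and let $\eta\to0$. By (7.5), the conditional law of $X^l(t)$ has a density $\mu^l$ with $\varepsilon^2\iint(\mu^l)^2\le C$. It solves (7.1), (7.4) for $\kappa^l,e^l$.

Along a subsequence, $\mu^l$ and $\Psi^l$ converge weakly in $\mathbb L$. For continuous $f$, we have $\int f\,d\kappa^l\to\int f\,d\kappa$ boundedly a.e. So the limit is a non-negative solution. The flows are tight. Their running parts are identified by product test functions with compact support in $x$, and their terminal parts by (7.1). $\square$

Let $\mathcal R$ be the set of limits $\Lambda$ of flows $\Lambda^k$ of systems $(X^k,q^k)$ with $X^k(0)=X_0$, subject to the following requirements.

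- (R1) $\mathbf E_*X^k(T)^-\to0$.
- (R2) $\Lambda$ is carried by $\{(x,p)\in\Gamma(t,\omega)\}$.
- (R3) Under Condition 3.2 only: $\mathbf E_*(X^k(T)-X_0)^2\to\Lambda(|p|^2)<\infty$.

We have $\mathbf E_*(X^k(T)-X_0)^2=\Lambda^k(|p|^2)+\mathbf E_*\int e^kdt$. The lower limit of this quantity is always at least $\Lambda(|p|^2)$. Therefore (R3) implies

$$\mathbf E_*\int_0^Te^k\,dt\to0,\qquad|p|^2\text{ is uniformly integrable under }(\Lambda^k).\tag{7.6}$$

**Lemma 7.3** *Under Condition 3.2 or 3.3, the set $\mathcal R$ is convex and compact, and it contains the flows of all admissible strategies.*

*Proof.* Convex combinations of systems are formed by an independent draw at time zero. To approximate an admissible strategy, stop it when $\langle X\rangle$ reaches $k$ and set $p=0$ where $|p|$ exceeds a sufficiently high level.

By (R1), $\mathbf E_*|X^k(T)|\to X_0$. Burkholder's weak type inequality gives, for large $k$,

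$$\mathbf P_*(\langle X^k\rangle_T>L)\le CX_0L^{-1/2}.\tag{7.7}$$

Hence $\Lambda^k(|p|>L)\le CTX_0L^{-1/2}+L^{-1}$, and $\mathcal R$ is tight. A diagonal argument shows that $\mathcal R$ is closed, provided that under Condition 3.2 the function $|p|^2$ is uniformly integrable over $\mathcal R$.

Since $|p|\le Cx$ on $\Gamma$, it suffices to bound $\Lambda(x^4)$. Let $\chi:[0,\infty)\to[0,1]$ be continuous and non-increasing with compact support. Define $\psi$ by $\psi''(x)=12x^2\chi(|x|)$ and $\psi(0)=\psi'(0)=0$. Then $x^2\psi''\le12\psi$. By Itô's formula, (R2) and (7.6),

$$\mathbf E_*\psi(X^k(t))\le X_0^4+6C^2\int_0^t\mathbf E_*\psi(X^k(s))ds+o(1).$$

Apply Gronwall's lemma, let $k\to\infty$, and then let $\chi\uparrow1$. $\square$

For $\Lambda\in\mathcal R$, let $\bar\Lambda$ be its marginal in $(t,\omega,x)$, and let $\kappa$ be the conditional law of $p$. Call $\Lambda$ *pure* if $\kappa$ is a point mass $\bar\Lambda$-a.e. The next proposition is the central step.

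**Proposition 7.1** *Every extreme point of $\mathcal R$ is pure.*

*Proof.* Suppose that $\Lambda\in\mathcal R$ is not pure. Then there is a 1-Lipschitz function $f:\mathbf R^n\to[0,1]$ with

$$D=D(\Lambda)\triangleq\int\operatorname{var}_\kappa f\,d\bar\Lambda=\inf_b\Lambda((f-b)^2)>0.$$

The infimum is over test functions $b(t,\omega,x)$, which are dense in $L_2(\bar\Lambda)$. We write $\bar f=\int f\,d\kappa$. We shall represent $\Lambda$ as the midpoint of two different elements of $\mathcal R$.

*Step 1: smoothing without loss of mixing.* To *$\varepsilon$-smooth* a system, add $\varepsilon(\xi+B(t))$ to $X(t)$, where $\xi$ is standard normal, $B$ is a Wiener process, and both are independent of everything else. This convolves the flow in $x$ with a Gaussian density and increases $e$ by $\varepsilon^2$. The formula for $D$ as an infimum shows that such a convolution does not decrease $D$.

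Take systems approximating $\Lambda$, and fix $\varepsilon$. After smoothing, their densities $\mu$ and $\mu\bar f$ converge weakly in $L_1$ to those of the smoothed $\Lambda$, because the convolution of a bounded predictable field is a test function. By Mazur's lemma, suitable convex combinations of their tails converge strongly in $L_1$. For smoothed flows,

$$D=\Lambda(f^2)-\iint(\mu\bar f)^2/\mu,$$

and $u^2/v$ is Lipschitz on $\{0\le u\le v\}$. So $D$ converges along these combinations.

By a diagonal choice, we obtain $\varepsilon_k$-smoothed systems, with $\varepsilon_k\to0$, which satisfy (R1) and, when required, (R3), and for which

$$\Lambda^k\to\Lambda,\qquad\liminf_kD(\Lambda^k)\ge D.$$

From now on $\mu,\kappa,e,\bar f$ refer to $\Lambda^k$, and we omit the index. Lemma 7.1 applies, and $e\ge\varepsilon_k^2$. Since $\Lambda^k((f-b)^2)=D(\Lambda^k)+\int(\bar f-b)^2d\bar\Lambda^k$, we have

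$$\inf_b\limsup_k\int(\bar f-b)^2\,d\bar\Lambda^k=0.\tag{7.8}$$

*Step 2: where to split.* Put $c=D/(4T)$ and $z=\mu\operatorname{var}\kappa$. For large $k$, the set $\{\operatorname{var}_\kappa f\ge c\}$ has $\bar\Lambda^k$-measure at least $D/2$. On this set $\operatorname{var}\kappa\ge c$, so there $z<1/L$ implies $\mu<1/(cL)$. Moreover,

$$\bar\Lambda^k\Big(\mu<\frac1{cL}\Big)\le\bar\Lambda^k(|x|>\sqrt L)+\frac{2T}{c\sqrt L},\qquad\bar\Lambda^k(z>L)\le\frac CL,$$

where the second bound follows from (7.5). Hence there is an $L$, independent of $k$, such that for large $k$

$$G\triangleq\{\operatorname{var}_\kappa f\ge c,\ 1/L\le z\le L\}\quad\text{satisfies}\quad\bar\Lambda^k(G)\ge D/4.\tag{7.9}$$

*Step 3: the splitting.* For $\nu\in\mathbf R$, put $\rho=\nu/\mu$ and

$$g(\rho)=\tfrac12(1-|\rho|)^+\mathbf 1_G,\qquad s(\rho,p)=\rho+g(\rho)(f(p)-\bar f).$$

The function $s$ has slope between $1/2$ and $3/2$ in $\rho$. Also $s(\pm1,p)=\pm1$ and $\int s(\rho,p)\kappa(dp)=\rho$. Thus, for $\rho\ne\rho'$,

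$$\kappa_{\rho,\rho'}(dp)\triangleq\frac{s(\rho,p)-s(\rho',p)}{\rho-\rho'}\,\kappa(dp)$$

is a probability. Put $\kappa_{\rho,\rho}=\kappa$, and define

$$A(\nu)=\mu\int(|p|^2+e)\,s(\rho,p)\,\kappa(dp),\qquad J(\nu)=\mu\int p\,s(\rho,p)\,\kappa(dp).$$

For fixed $k$, these are uniformly Lipschitz in $\nu$, and at $\nu=0$ they are bounded by a multiple of $\mu\in\mathbb L$. The left side of (7.3) equals

$$(\nu-\nu')^2(\operatorname{var}\kappa_{\rho,\rho'}+e)\ge\varepsilon_k^2(\nu-\nu')^2.$$

By (c), equation (7.1) has a solution $\Psi$ for these coefficients. Let $\nu=\Psi_x$ from now on.

Add this equation to the equation for $\mu$, or subtract it. We find that $\mu\pm\nu$ solves the linear problem (7.1), (7.4) with the kernel $\kappa_{\rho,\mp1}$ and the same $e$ and $\mu_0$. By Lemma 7.2, $\mu\pm\nu\ge0$, so $|\rho|\le1$. By the same lemma,

$$\Lambda^{k,\pm}\triangleq(1\pm s)\Lambda^k,$$

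together with their terminal laws, are limits of flows of systems. Their average is $\Lambda^k$, also at time $T$.

*Step 4: the two halves stay apart.* Since $\int s\,d\kappa=\rho$, the expression $A\nu-|J|^2$ is unchanged when $p$ is replaced by $\tilde p=p-\bar\kappa$. Using $|f-\bar f|\le1$, we get

$$A\nu-|J|^2=\mu^2\Big[\rho\int(|\tilde p|^2+e)s\,d\kappa-\Big|\int\tilde p\,s\,d\kappa\Big|^2\Big]\ge\mu z\,(\rho^2-|\rho|g-g^2).$$

Outside $G$, the right side is non-negative. On $G$ we have $|\rho|=1-2g$, so the last bracket equals $1-5g+5g^2$. By (7.2), $\iint(A\nu-|J|^2)\le0$. Therefore $\int_Gz(1-5g)\,d\bar\Lambda^k\le0$, and (7.9) gives

$$\int g\,d\bar\Lambda^k\ge\frac D{20L^2}.$$

For any test function $b(t,\omega,x)$, it follows that

$$(\Lambda^{k,+}-\Lambda^k)(f-b)=\int\big[g\operatorname{var}_\kappa f+\rho(\bar f-b)\big]d\bar\Lambda^k\ge\frac{cD}{20L^2}-\int|\bar f-b|\,d\bar\Lambda^k.$$

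By (7.8), we can fix one $b$ for which the lower limit of the right side is positive.

*Step 5: passage to the limit.* Since $\Lambda^{k,\pm}\le2\Lambda^k$, a subsequence converges to limits $\Lambda^\pm$. Their average is $\Lambda$, and Step 4 shows that $\Lambda^+\ne\Lambda$. It remains to check that $\Lambda^\pm\in\mathcal R$.

For fixed $k$, the systems given by Lemma 7.2 have bounded moments of all orders. So their terminal negative parts and second moments converge to those of $\Lambda^{k,\pm}$. Choose diagonal sequences, and subtract $\varepsilon_k\xi$ so that they start at $X_0$. Domination by $2\Lambda^k$ gives (R1), and domination by $2\Lambda$ gives (R2). For (R3), the two second moments have lower limits at least $\Lambda^\pm(|p|^2)$, and their sum tends to $2\Lambda(|p|^2)$. So each converges to its lower bound. Thus $\Lambda$ is not extreme. $\square$

**Lemma 7.4** *Let $\Lambda\in\mathcal R$ be pure. Under Condition 3.2 it is the flow of a feedback strategy. Under Condition 3.3 it is the flow of a feedback strategy with a side bet.*

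*Proof.* Write $\kappa=\delta_{\varphi(t,\omega,x)}$, and let $(X^k,q^k)$ be approximating systems. Martingales bounded in $L_1$ are tight in the space of càdlàg paths with convergence in measure (Meyer and Zheng (1984)). So we may assume that $(X^k,X^k(T))$ converges stably to $(X,X(T))$. The limit has marginals $\bar\Lambda$ and $\Lambda_T$. It is non-negative, and $(X,\varphi(t,X))\in\Gamma$ a.e.

Assume Condition 3.2. For a vector test function $b(t,\omega,x)$, (7.6) gives

$$\mathbf E_*\Big|X^k(t)-X_0-\int_0^tb(s,X^k)\cdot dW\Big|^2\le\Lambda^k(|p-b|^2)+\mathbf E_*\int_0^Te^k\,ds\to\bar\Lambda(|\varphi-b|^2).$$

Integrate against $dt+\delta_T$, pass to the limit by (b), and let $b\to\varphi$ in $L_2(\bar\Lambda)$. This gives $X=X_0+\int\varphi(t,X)\cdot dW$.

Assume Condition 3.3. By purity, every bounded continuous $h(p)$ can be approximated in $L_2(\Lambda)$ by test functions of $(t,\omega,x)$. Hence $\int h\,dq^k$ converges stably in $L_2[0,T]$ to $h(\varphi(\cdot,X))$, jointly with $X^k$. Taking $h=|p|^2\wedge L$ and using (7.7), we get $\int_0^T|\varphi(t,X)|^2dt<\infty$ a.s. Put

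$$Y=\int\varphi(t,X)\cdot dW,\qquad N=X-X_0-Y.$$

We show that $N$ is a side bet.

Let $h_L$ be the projection on the ball of radius $L$. By (b), if $L_k\to\infty$ slowly, then $Y^k=\int(\int h_{L_k}dq^k)\cdot dW$ converges to $Y$, jointly with $X^k$. Let $Z\ge0$ be a bounded $\mathcal F_t$-martingale under $\mathbf P_*$, with $d\langle Z,W\rangle=\zeta\,dt$. The total variation of $\langle Z,X^k-Y^k\rangle$ is at most

$$\langle X^k\rangle_T^{1/2}\Big(\int_0^T|\zeta|^2q^k_t(|p|>L_k)\,dt\Big)^{1/2},$$

which tends to zero in probability by (7.7).

Fix $L>1$. Let $\chi$ be continuous and non-increasing, equal to $1$ below $L-1$ and to $0$ above $L$. Put

$$H^k(t)=\big(X^k(t)+1+L-Y^k(t)\big)\,\chi\big(\max_{s\le t}Y^k(s)\big).$$

Stop when $X^k$ reaches $-1$ or the above variation reaches $\delta_k$. By (R1), the probability of stopping tends to zero if $\delta_k\to0$ slowly. By the product rule, the stopped process

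$$ZH^k-\int\chi\,d\langle Z,X^k-Y^k\rangle+\delta_k$$

is a non-negative supermartingale. Its supermartingale inequalities pass to the limit after truncation from above and averaging over short time intervals.

Thus $ZH$ is a $\mathcal G_t$-supermartingale, where $H$ is formed from $X$ and $Y$, and $\mathbf E_*Z(0)H(0)\le(X_0+1+L)\mathbf E_*Z(0)$. Since $Z$ is arbitrary, $H$ is a supermartingale for $\{\mathcal G_t\vee\mathcal F\}$, with $\mathbf E_*\{H(0)|\mathcal F\}\le X_0+1+L$. Finally, $H=N+X_0+1+L$ up to the time when $Y$ reaches $L-1$. $\square$

*Proof of Theorem 4.1.* By Lemmas 7.3 and 7.4 and Proposition 7.1, it remains to show that every $\Lambda\in\mathcal R$ is the flow of an admissible strategy.

Let $\mathcal W$ be the set of laws of $(\omega,X,p)$ on $\Omega\times C[0,T]\times L_2([0,T];\mathbf R^n)$ arising from admissible strategies. It is convex, and it is stably closed by (b). The map from $\mathcal W$ to flows is affine and continuous, and its range contains all extreme points of $\mathcal R$.

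By Choquet's theorem, $\Lambda$ is the barycentre of a probability on the extreme points. By the Jankov–von Neumann selection theorem, this probability lifts to $\mathcal W$. The barycentre of the lift belongs to the closed convex set $\mathcal W$ and has flow $\Lambda$. $\square$

Corollary 4.1 follows at once.

*Proof of Theorem 6.1.* On $\mathcal R$, the measure $\Lambda_T$ is carried by $x\ge0$, and $\Lambda_T(x)\le X_0$. All moments of $1/\mathcal Z_*(T)$ are finite. By Hölder's inequality and Condition 3.1, $U^+/\mathcal Z_*(T)$ is uniformly integrable over $\mathcal R$.

Hence the expected utility $\Lambda_T(U/\mathcal Z_*(T))$ is affine and upper semicontinuous. Its maximizers form a non-empty compact face of $\mathcal R$, which contains an extreme point. Apply Proposition 7.1 and Lemma 7.4. $\square$

*Proof of Proposition 6.1.* Approximate the proportions $\pi/X$ of an optimal strategy in $L_2$ by adapted step processes with finitely many values in $K$. The terminal wealths $X^k(T)$ converge in probability, and their positive and negative moments are bounded.

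By Definition 2.1, the law of the value chosen at time $t_i$, given $\mathcal F$ and the earlier values, is $\mathcal F_{t_i}$-measurable in $\omega$. So these values can be generated by uniform variables independent of $\mathcal F$. Conditioning on those variables gives $\mathbf EU(\omega,\lambda X^k(T))\le u(\lambda X_0)$ for $\lambda>0$, where $u$ is the classical value function.

For continuous $U$, take $\lambda=1$ and pass to the limit. For non-decreasing $U$, take $\lambda>1$. Then the maximum in (3.1) lies between $u(X_0)$ and $u(X_0+)$, and $u$ is monotone. $\square$

*Proof of Theorem 6.2.* Let $u$ be the classical value function, and let $\hat u$ be the value function with side bets. The proof of Theorem 6.1 gives a feedback strategy with a side bet whose expected utility is at least $u(X_0)$. It remains to prove $\hat u\le u$.

We show that $\hat u(x)\le u(x+2\varepsilon)$ for all $x,\varepsilon>0$. This suffices: $\hat u$ is then finite, and it is concave because a bet may be placed at time zero, so it is continuous.

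Fix a strategy with a side bet starting from $x$, and let $\delta>0$. Stop it at a time $\tau$, with $\mathbf P_*(\tau<T)<\delta$, so that $N$ is a supermartingale and the trading gain is square integrable. Choose a grid $0=t_0<\dots<t_l=T$ and finitely valued $\mathcal G_{t_i}$-measurable holdings $\pi_i\in K$ whose gain $Y'$ is within $\delta$ of the true gain in $L_1$. Choose finitely valued $\mathcal G_{t_i}$-measurable $\Delta_i$ within $\delta/(l+1)$ in $L_1$ of $N(t_i)-N(t_{i-1})$, where $N(t_{-1})=0$.

Consider the law of $(\Delta_i,\pi_i)$ given $\mathcal F$ and the earlier pairs, with $\pi_l=0$. It is $\mathcal F_{t_i}$-measurable in $\omega$. Let $d_i$ be the corresponding mean of $\Delta_i$. By Definition 6.1, $\mathbf E_*\sum d_i^+<\delta$. Hence

$$F\triangleq x+Y'(T)+\sum_i(\Delta_i-d_i)\quad\text{satisfies}\quad\mathbf E_*(X(\tau)-F)^+<3\delta.$$

Since $\mathcal F=\mathcal F_{T-}$, we may alter the last conditional law slightly so that it is known at a time before $T$, keeping this inequality.

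Fix $v\in K\setminus\{0\}$, and let $\beta=\int|\sigma^\top v|^{-1}v^\top\sigma\,dW$, a $\mathbf P_*$-Wiener process. Consider the windows $[t_i,t_i+h]$ for $i<l$, and $[T-h,T]$ for $i=l$. Let $\eta_i$ be the increment of $\beta$ over window $i$, divided by $\sqrt h$. Generate $(\Delta_i,\pi_i)$, with the required conditional law, as a step function of $\eta_i$ such that $\Delta_i$ is non-decreasing in $\eta_i$. Then $\Delta_i-d_i$ is replicated during the window by holding a non-negative multiple of $v$. After the window, hold $\pi_i$.

This defines an $\mathcal F_t$-martingale starting from $x$, whose terminal value $F^h$ is bounded in $L_2$. As $h\to0$, the $\eta_i$ converge stably to normal variables independent of $\mathcal F$. Indeed, their brackets with any bounded $\mathcal F_t$-martingale tend to zero by the Cauchy–Schwarz inequality. Therefore $F^h\to F$ stably.

Start from $x+2\varepsilon$, follow these holdings, and stop if the wealth falls to $\varepsilon$. This is a classical strategy. By Doob's inequality, the $\mathbf P_*$-probability of stopping is at most $3\delta/\varepsilon+o(1)$. Also, the probability that $F+2\varepsilon>X(T)$ tends to one as $\delta\to0$.

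On $[\varepsilon,\infty)$, the left-continuous version of $U$ is lower semicontinuous and is bounded below by the integrable variable $U(\omega,\varepsilon/2)$. Truncate it from above, let $h\to0$ and $\delta\to0$, and remove the truncation. This gives $u(x+2\varepsilon)\ge\mathbf EU(\omega,X(T))$. $\square$

*Proof of Theorem 5.1.* Let $\widehat U$ be the infimum of the affine majorants of $U$. Since $U$ is non-decreasing, upper semicontinuous and sublinear, the set $\{U<\widehat U\}$ is covered by countably many intervals $(x_1,x_2)$, with $0<x_1<x_2<\infty$, on each of which $\widehat U$ is affine with positive slope.

The non-negative claims dominated by classical terminal wealths form a convex set that is closed in probability (Kramkov and Schachermayer (1999), Proposition 3.1). On this set $\widehat U^+$ is uniformly integrable. By Komlós' theorem, there is an optimal classical wealth process $X$ for $\widehat U$.

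Let $\widehat U$ be affine with slope $y>0$ on $[x_1,x_2]$. We show that $X(T)\notin(x_1,x_2)$ a.s. Fix $d>0$, and put

$$h=T-t,\qquad\Omega_t=\{x_1+d\le X(t)\le x_2-d\},\qquad Z=\mathcal Z_*(T)/\mathcal Z_*(t).$$

Since $\mathbf E\{Z(X(T)-X(t))|\mathcal F_t\}\le0$, the gain $\mathbf E\mathbf 1_{\Omega_t}(\widehat U(X(T))-\widehat U(X(t)))$ is at most $\mathbf E\mathbf 1_{\Omega_t}\Delta$, where

$$\Delta=\widehat U(X(T))-\widehat U(X(t))-yZ(X(T)-X(t)).$$

Choose $L\ge x_2$ such that $\widehat U(x)-\widehat U(x')\le y(x-x')/2$ for $x>L$ and $x'\in[x_1,x_2]$. On $\Omega_t$ there are three cases.

- If $X(T)\le L$, then $\Delta\le y|1-Z|\min(L,|X(T)-X(t)|)$. This has expectation $o(\sqrt h)$, because $\mathbf E|1-Z|^2=O(h)$ and $X$ is continuous.
- If $X(T)>L$ and $Z\ge1/2$, then $\Delta\le0$.
- If $Z<1/2$, then $\Delta\le C(1+Z^{-\gamma/(1-\gamma)})$. This contributes $O(h)$, because $\mathbf P(Z<1/2)=O(h^2)$.

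Thus the gain is at most $o(\sqrt h)$.

Now change the strategy on $\Omega_t$. After time $t$, take $p=\theta/(|\theta|\sqrt h)$ until the wealth has moved by $d$, and then hold the bond. By Brownian scaling, for small $h$ this position is kept until $T$ with conditional probability at least some $c'>0$. The wealth stays in $[x_1,x_2]$, and its drift while invested is at least $c/\sqrt h$. So the new gain is at least $ycc'\sqrt h\,\mathbf P(\Omega_t)$.

Optimality of $X$ forces $\mathbf P(\Omega_t)\to0$. Since $X$ is continuous and $d$ is arbitrary, $X(T)\notin(x_1,x_2)$ a.s. Therefore $U(X(T))=\widehat U(X(T))$, and $X$ is optimal for $U$.

For uniqueness, let $\bar x\in(X_0,\infty]$ be the first point where $U$ attains its supremum. If an optimal wealth reaches $\bar x$, it must end at or above $\bar x$. Being a $\mathbf P_*$-supermartingale, it then ends at $\bar x$. So optimal terminal wealths never exceed $\bar x$. If two of them differed, their average would be optimal for $\widehat U$. With positive probability it would lie inside an interval where $\widehat U$ is affine with positive slope, which we have excluded. $\square$
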